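\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\bm{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\MN}{{}^{\scriptscriptstyle N}\!M}
\newcommand{\MNo}{{}^{\scriptscriptstyle N}\overline{M}}

\begin{document}

\title{Distance multivariance:\\ A short proof of the limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of B\"ottcher, Keller-Ressel and Schilling on the asymptotic distribution of sample distance multivariance. The key is an exact formula for the mean square error that arises when empirical centering is replaced by centering at the true means. It holds because the centering matrix is a projection, and after it the central limit theorem in $\R^m$ is the only limit theorem needed under independence. The argument also covers total distance multivariance. It dispenses with the logarithmic moment condition of the original theorem, and we show that the remaining moment condition is necessary for non-degenerate random variables.
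\end{abstract}

\tableofcontents

\section{Introduction and related work}

Distance multivariance $M_\rho$ and total distance multivariance $\overline M_\rho$ were introduced by B\"ottcher, Keller-Ressel and Schilling \cite{BKS} to measure the dependence of $n\ge2$ random vectors $X_1,\dots,X_n$. For $n=2$ they include the distance covariance of Sz\'ekely, Rizzo and Bakirov \cite{SRB}. Their use in testing rests on the main convergence result \cite[Thm.~4.5]{BKS}, which describes the estimator $\MN_\rho$ computed from $N$ observations. Under moment conditions,
\begin{itemize}
\item $N\cdot\MN_\rho^2$ converges in distribution to the squared $L^2(\rho)$-norm of a Gaussian process, if $X_1,\dots,X_n$ are independent;
\item $N\cdot\MN_\rho^2$ tends to infinity almost surely, if $X_1,\dots,X_n$ are dependent while any $n-1$ of them are independent.
\end{itemize}
We prove both statements in Theorem~\ref{thm:main}, under weaker assumptions and without using any result of \cite{BKS}.

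The difficulty lies in the first statement. The estimator is the norm of an average of products, and each factor in these products is centred at its \emph{empirical} mean, so the summands are dependent. Moreover, the measure $\rho$ may be infinite. The proof in \cite{BKS} passes through Cs\"org\H{o}'s theorem \cite{Cs} on the locally uniform weak convergence of empirical characteristic functions. This is why it assumes a logarithmic moment in addition to $\E\psi_i(X_i)<\infty$, where $\psi_i$ is the distance function used for $X_i$. B\"ottcher \cite[Thm.~2.5, Sec.~8.3]{Bo} gives a second proof by degenerate $V$-statistics, which requires $\E\psi_i^2(X_i)<\infty$ instead, and remarks that first moments appear to suffice for part of it. He also removes the mixed moment conditions from the divergence statement. Limit theorems for particular distances are due to Bilodeau and Guetsop Nangue \cite{BG} and to Chakraborty and Zhang \cite[Prop.~3.2]{CZ}.

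Another approach comes from kernel methods. For three variables and bounded kernels, Rubenstein, Chwialkowski and Gretton \cite{RCG} replace empirical centering by population centering and control the error terms with a central limit theorem in Hilbert space. This is the closest predecessor of our proof, and the idea of changing the centering is not ours. We compare the proofs in Section~\ref{sec:compare}.

What we add is that the cost of changing the centering can be computed exactly, for all $n$ at once. Write $\MN_\rho=\|Z_N\|_{L^2(\rho)}$, and let $W_N$ be the normalized sum of i.i.d.\ terms obtained from $\sqrt N Z_N$ by centering at the true means. Lemma~\ref{lem:center} shows that, under independence,
\[
 \E\big|\sqrt N Z_N(t)-W_N(t)\big|^2=\varepsilon_N\,\E|W_N(t)|^2,
 \qquad 0\le\varepsilon_N\le\frac{n+1}N,
\]
where $\varepsilon_N$ depends neither on $t$ nor on the distribution. The identity can therefore be integrated against $\rho$ as it stands. A standard orthonormal expansion of $W_N$ then yields both the limit process and the convergence.

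Section~\ref{sec:indep} contains the characterization of independence needed for the divergence statement. The proof of the limit theorem occupies Sections~\ref{sec:center} and~\ref{sec:main}, and total distance multivariance is treated in Section~\ref{sec:total}. Section~\ref{sec:example} gives an example for which the weaker assumption matters. The supplement contains complements that the proof does not use, among them the necessity of $\E\psi_i(X_i)<\infty$.

\section{Preliminaries}\label{sec:prelim}

Fix $n\ge2$. Let $X_i$ be an $\R^{d_i}$-valued random variable with characteristic function $f_i$, and put $\X=(X_1,\dots,X_n)$ and $d=d_1+\dots+d_n$. As in \cite{BKS}, $\rho_i$ is a symmetric Borel measure on $\R^{d_i}\setminus\{0\}$ which charges every non-empty open set and satisfies $\int\min\{|t_i|^2,1\}\,\rho_i(\dd t_i)<\infty$. In particular, $\rho_i$ is $\sigma$-finite. We set
\[
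 \psi_i(x_i):=\int\big(1-\cos(x_i\cdot t_i)\big)\,\rho_i(\dd t_i),
 \qquad \rho:=\rho_1\otimes\dots\otimes\rho_n,
\]
and write $\|\cdot\|_\rho$ for the norm of $L^2(\rho)$. Let $\X^{(1)},\X^{(2)},\dots$ be independent copies of $\X$, and let $\hat f_i(t_i):=\frac1N\sum_{j=1}^N\ee^{\ii X_i^{(j)}\cdot t_i}$. For $x,t\in\R^d$ put
\begin{equation}\label{eq:KZ}
 K(x,t):=\prod_{i=1}^n\big(\ee^{\ii x_i\cdot t_i}-f_i(t_i)\big),\qquad
 \kappa(t):=\E K(\X,t),\qquad
 Z_N(t):=\frac1N\sum_{j=1}^N\prod_{i=1}^n\big(\ee^{\ii X_i^{(j)}\cdot t_i}-\hat f_i(t_i)\big).
\end{equation}
A subscript $S\subset\{1,\dots,n\}$, as in $K_S$, $\kappa_S$, $\rho_S$, indicates the same object for the subfamily $(X_i)_{i\in S}$.

\begin{definition}[\cite{BKS}]
a) \emph{Distance multivariance} is $M_\rho:=\|\kappa\|_\rho\in[0,\infty]$. \emph{Sample distance multivariance} is the distance multivariance of the empirical distribution of $\X^{(1)},\dots,\X^{(N)}$, that is, $\MN_\rho:=\|Z_N\|_\rho$.

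\smallskip b) The \emph{total} versions are given by $\overline M_\rho^2:=\sum_{|S|\ge2}M_{\rho_S}^2$ and $\MNo_\rho^2:=\sum_{|S|\ge2}\MN_{\rho_S}^2$.

\smallskip c) The family $X_1,\dots,X_n$ is \emph{$(n-1)$-independent} if any $n-1$ of its members are independent.
\end{definition}

The moment condition enters in one place only. Let $X_i'$ be an independent copy of $X_i$ and set
\[
 \sigma_i^2(t_i):=\E\big|\ee^{\ii X_i\cdot t_i}-f_i(t_i)\big|^2=1-|f_i(t_i)|^2
 =\E\big[1-\cos((X_i-X_i')\cdot t_i)\big],
 \qquad \sigma^2(t):=\prod_{i=1}^n\sigma_i^2(t_i).
\]
Since $2(1-\cos(u-v))=|\ee^{\ii u}-\ee^{\ii v}|^2\le2|\ee^{\ii u}-1|^2+2|\ee^{\ii v}-1|^2$, we have $\psi_i(x\pm y)\le2\psi_i(x)+2\psi_i(y)$. By Tonelli's theorem,
\begin{equation}\label{eq:b}
 b_i:=\int\sigma_i^2\,\dd\rho_i=\E\psi_i(X_i-X_i')\le4\,\E\psi_i(X_i),
 \qquad b:=\int\sigma^2\,\dd\rho=\prod_{i=1}^nb_i .
\end{equation}

\section{Distance multivariance and independence}\label{sec:indep}

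The next result is \cite[Thm.~3.4]{BKS}. We derive it from the M\"obius decomposition of the joint characteristic function, cf.~\cite{BG}.

\begin{proposition}\label{prop:indep}
The random variables $X_1,\dots,X_n$ are independent if and only if $\overline M_\rho=0$. If they are $(n-1)$-independent but not independent, then $M_\rho>0$.
\end{proposition}

\begin{proof}
If $(X_i)_{i\in S}$ is independent and $S\ne\emptyset$, then $\kappa_S$ is a product of zeros. Conversely, let $\overline M_\rho=0$. Each $\kappa_S$ is continuous and $\rho_S$ charges all non-empty open sets, so $\kappa_S\equiv0$ for $|S|\ge2$. Also $\kappa_{\{i\}}\equiv0$ and $\kappa_\emptyset=1$. Writing $\ee^{\ii X_i\cdot t_i}=f_i(t_i)+(\ee^{\ii X_i\cdot t_i}-f_i(t_i))$ and multiplying out, we get
\[
 \E\,\ee^{\ii\X\cdot t}=\sum_{S\subset\{1,\dots,n\}}\kappa_S(t_S)\prod_{i\notin S}f_i(t_i)=\prod_{i=1}^nf_i(t_i),
\]
which is independence. Under $(n-1)$-independence the terms with $|S|<n$ in $\overline M_\rho^2$ vanish, so $\overline M_\rho=M_\rho$.
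\end{proof}

\section{Asymptotic properties of sample distance multivariance}

\subsection{The cost of empirical centering}\label{sec:center}

If we replace $\hat f_i$ by $f_i$ in $\sqrt NZ_N$, we obtain
\[
 W_N(t):=\frac1{\sqrt N}\sum_{j=1}^NK(\X^{(j)},t).
\]

\begin{lemma}\label{lem:center}
If $X_1,\dots,X_n$ are independent, then for all $t\in\R^d$
\[
 \E\big|\sqrt NZ_N(t)-W_N(t)\big|^2=\varepsilon_N\,\sigma^2(t),
 \qquad
 \varepsilon_N:=1-\Big(1-\frac1N\Big)^n-(N-1)\Big(-\frac1N\Big)^n\le\frac{n+1}N.
\]
\end{lemma}

\begin{proof}
Fix $t$, and let $C$ be the $N\times N$ centering matrix, $C_{jk}=\delta_{jk}-\frac1N$. Let $U_i$ be the column vector with entries $U_{ij}=\ee^{\ii X_i^{(j)}\cdot t_i}-f_i(t_i)$, $j=1,\dots,N$. Then $V_i:=CU_i$ has entries $V_{ij}=\ee^{\ii X_i^{(j)}\cdot t_i}-\hat f_i(t_i)$. The entries of $U_i$ are i.i.d.\ and centred, and $C=C^*=C^2$. Hence
\[
 \E\,U_iU_i^*=\sigma_i^2I,\qquad \E\,V_iV_i^*=\E\,V_iU_i^*=\E\,U_iV_i^*=\sigma_i^2C .
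\]
Now $\sqrt NZ_N-W_N=N^{-1/2}\sum_jD_j$ with $D_j:=\prod_iV_{ij}-\prod_iU_{ij}$. The pairs $(U_i,V_i)$, $i=1,\dots,n$, are independent, so each of the four terms in $\E D_j\overline{D_k}$ factorizes over $i$:
\[
 \E D_j\overline{D_k}=\sigma^2\big((C_{jk})^n-2(C_{jk})^n+\delta_{jk}\big)=\sigma^2\big(\delta_{jk}-(C_{jk})^n\big).
\]
Summing over $j,k$ and dividing by $N$ gives the identity. The bound on $\varepsilon_N$ follows from Bernoulli's inequality and $n\ge2$.
\end{proof}

\subsection{The limit theorem for distance multivariance}\label{sec:main}

\begin{theorem}[Limit theorem for $\MN_\rho$]\label{thm:main}\mbox{}

\smallskip\textup{a)} Assume that $X_1,\dots,X_n$ are independent and $\E\psi_i(X_i)<\infty$ for every $i$. Then
\[
 N\cdot\MN_\rho^2\xrightarrow[N\to\infty]{d}\|\G\|_\rho^2,
\]
where $(\G(t))_{t\in\R^d}$ is a jointly measurable, centred, complex Gaussian process with $\G(-t)=\overline{\G(t)}$ and
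\begin{equation}\label{eq:cov}
 \E\big[\G(t)\overline{\G(t')}\big]=\prod_{i=1}^n\Big(f_i(t_i-t_i')-f_i(t_i)\overline{f_i(t_i')}\Big).
\end{equation}

\smallskip\textup{b)} Assume that $X_1,\dots,X_n$ are $(n-1)$-independent but not independent. Then $N\cdot\MN_\rho^2\to\infty$ almost surely.
\end{theorem}

\begin{remark}
a) This contains \cite[Thm.~4.5]{BKS}. There, part a) also assumes $\E\log^{1+\epsilon}(1+|X_i|^2)<\infty$ for some $\epsilon>0$, and part b) assumes a mixed moment condition.

\smallskip b) The symmetry $\G(-t)=\overline{\G(t)}$ and \eqref{eq:cov} determine the finite-dimensional distributions of $\G$. These determine the law of $\|\G\|_\rho^2$, see Section~\ref{sec:law}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
a) Let $\mu$ be the law of $\X$, and let $h_1,h_2,\dots$ be a real-valued orthonormal basis of the centred functions in $L^2(\mu)$. (If the basis is finite, so are the sums below.) By independence, $K(\cdot,t)$ is centred. Its coefficients $c_k(t):=\E[K(\X,t)h_k(\X)]$ are continuous in $t$ and satisfy $c_k(-t)=\overline{c_k(t)}$. By Parseval's identity,
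\begin{equation}\label{eq:parseval}
 \sum_kc_k(t)\overline{c_k(t')}=\E\big[K(\X,t)\overline{K(\X,t')}\big],
\end{equation}
and by independence this is the right-hand side of \eqref{eq:cov}. Taking $t'=t$ and using \eqref{eq:b}, we obtain $\sum_k\|c_k\|_\rho^2=b<\infty$.

Put $\xi_{N,k}:=N^{-1/2}\sum_{j=1}^Nh_k(\X^{(j)})$, and let $\xi_1,\xi_2,\dots$ be independent standard normal variables. Both $(\xi_{N,k})_k$ and $(\xi_k)_k$ are orthonormal in $L^2(\Pp)$. For each $t$ we have
\begin{equation}\label{eq:series}
 W_N(t)=\sum_kc_k(t)\,\xi_{N,k}\quad\text{in }L^2(\Pp),
 \qquad\text{and we define}\qquad
 \G(t):=\sum_kc_k(t)\,\xi_k .
\end{equation}
For each $t$ the second series has independent centred terms with summable variances, so it converges in $L^2(\Pp)$ and a.s.; we set $\G(t):=0$ where it diverges. In view of \eqref{eq:parseval}, $\G$ has all the stated properties.

Let $W_N^m$ and $\G^m$ be the $m$th partial sums in \eqref{eq:series}. Tonelli's theorem, Lemma~\ref{lem:center} and orthonormality give
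\begin{equation}\label{eq:errors}
 \E\|\sqrt NZ_N-W_N\|_\rho^2=\varepsilon_Nb,\qquad
 \E\|W_N-W_N^m\|_\rho^2=\E\|\G-\G^m\|_\rho^2=r_m:=\sum_{k>m}\|c_k\|_\rho^2 .
\end{equation}
Hence, for every bounded $1$-Lipschitz function $g:\R\to\R$,
\begin{equation}\label{eq:lip}
 \big|\E g(\|\sqrt NZ_N\|_\rho)-\E g(\|\G\|_\rho)\big|
 \le\sqrt{\varepsilon_Nb}+2\sqrt{r_m}+\big|\E g(\|W_N^m\|_\rho)-\E g(\|\G^m\|_\rho)\big| .
\end{equation}
For fixed $m$, the central limit theorem in $\R^m$ says that $(\xi_{N,k})_{k\le m}$ converges in distribution to $(\xi_k)_{k\le m}$. The map $z\mapsto\|\sum_{k\le m}z_kc_k\|_\rho$ is continuous, so the last term in \eqref{eq:lip} tends to $0$ as $N\to\infty$. So does $\varepsilon_N$, and $r_m\to0$ as $m\to\infty$. Thus $\sqrt N\cdot\MN_\rho$ converges in distribution to $\|\G\|_\rho$, and a) follows by squaring.

\smallskip b) Fix $t$ and multiply out the product in $Z_N(t)$. This exhibits $Z_N(t)$ as a polynomial in the averages $\frac1N\sum_j\prod_{i\in S}\ee^{\ii X_i^{(j)}\cdot t_i}$, $S\subset\{1,\dots,n\}$, and $\kappa(t)$ is the same polynomial in their expectations. By the strong law of large numbers, $Z_N(t)\to\kappa(t)$ a.s. By Fubini's theorem, almost surely this convergence holds for $\rho$-almost all $t$. Fatou's lemma now gives
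\begin{equation}\label{eq:fatou}
 \liminf_{N\to\infty}\MN_\rho^2\ge M_\rho^2\quad\text{a.s.},
\end{equation}
whatever the distribution of $\X$. Under the assumption of b), $M_\rho>0$ by Proposition~\ref{prop:indep}.
\end{proof}

\subsection{The limit theorem for total distance multivariance}\label{sec:total}

Total multivariance is a sum over subfamilies, so here we need joint convergence. It comes at no extra cost, because a single basis serves all subfamilies. The following result contains \cite[Thm.~4.10]{BKS}.

\begin{theorem}[Limit theorem for $\MNo_\rho$]\label{thm:total}\mbox{}

\smallskip\textup{a)} Under the assumptions of Theorem~\textup{\ref{thm:main}.a)},
\[
 N\cdot\MNo_\rho^2\xrightarrow[N\to\infty]{d}\sum_{|S|\ge2}\|\G_S\|_{\rho_S}^2,
\]
where $\G_S$ is the limit process of the subfamily $(X_i)_{i\in S}$ and the processes $\G_S$ are independent. Moreover, the summands converge jointly.

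\smallskip\textup{b)} If $X_1,\dots,X_n$ are not independent, then $N\cdot\MNo_\rho^2\to\infty$ almost surely.
\end{theorem}

\begin{remark}
a) In \cite{BKS} the limit processes are written as $\int K_S(x,t_S)\,\dd B(x)$, with the product $K_S$ multiplied out and $B$ a Brownian bridge for $\mu$. This agrees with our construction for $\xi_k=\int h_k\,\dd B$.

\smallskip b) Let the $X_i$ be non-degenerate with $\E\psi_i(X_i)<\infty$. Then $0<b_i<\infty$, and $N^{-2}\sum_{j,k}\psi_i(X_i^{(j)}-X_i^{(k)})\to b_i$ a.s.\ by the strong law for $U$-statistics \cite[Sec.~5.4]{Se}. Consequently, the normalized statistics of the two tests in \cite[Sec.~4.5]{BKS} converge under independence, to limits with mean one, and diverge under the respective alternatives. No further moments are needed.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
a) Repeat the proof of Theorem~\ref{thm:main}.a) for each $S$, with coefficients $c_{S,k}(t_S):=\E[K_S(\X,t_S)h_k(\X)]$ and with the same $h_k$, $\xi_{N,k}$, $\xi_k$ for all $S$. The bounds \eqref{eq:errors} hold for each $S$, and the vector of all truncated norms is a continuous function of $(\xi_{N,k})_{k\le m}$. The estimate \eqref{eq:lip}, with $g$ a bounded Lipschitz function of the vector of norms and the error terms summed over $S$, gives joint convergence.

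The processes $\G_S$ are jointly Gaussian, and $\E[\G_S(t)\G_{S'}(t')]=\E[K_S(\X,t)K_{S'}(\X,t')]$. For $S\ne S'$ this vanishes, since an index lying in exactly one of $S,S'$ contributes an independent centred factor. Replacing $t'$ by $-t'$ gives the same with $\overline{\G_{S'}(t')}$, and independence follows.

\smallskip b) By Proposition~\ref{prop:indep}, $M_{\rho_S}>0$ for some $S$ with $|S|\ge2$. Apply \eqref{eq:fatou} to this subfamily.
\end{proof}

\subsection{Comparison with earlier proofs}\label{sec:compare}

We comment on three earlier routes to the null limit.

\medskip a) The proof in \cite{BKS} computes the covariance of $Z_N$, invokes Cs\"org\H{o}'s theorem, expands $Z_N$ over all subsets of $\{1,\dots,n\}$, and then truncates $\rho$ near the axes and near infinity to pass from locally uniform convergence to convergence of norms. The constant $1-\varepsilon_N$ already appears in the first of these steps. Lemma~\ref{lem:center} adds the cross-covariance with $W_N$, which is given by the same matrix $C$. With it, none of the other three steps is needed.

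\smallskip b) The proof in \cite{Bo} uses the limit theorem for degenerate $V$-statistics. The change of centering is sketched there at the level of the \emph{squared} norm, by means of the second-moment analysis of $\MN_\rho^2$ in \cite{BB}. That amounts to fourth moments of $Z_N$. We change the centering before taking the norm, so second moments of $Z_N$ suffice.

\smallskip c) In \cite{RCG}, which also treats mixing data, the statistic for $n=3$ is expanded into inner products of tensor-valued empirical means. These are estimated term by term with a central limit theorem in Hilbert space. For general $n$, multiplying out the empirical centering leaves $2^n-1$ remainder terms. Lemma~\ref{lem:center} replaces this expansion by one scalar identity, and no infinite-dimensional limit theorem is quoted.

\medskip
The truncation in \eqref{eq:errors}--\eqref{eq:lip} is classical. It is the usual way to prove the central limit theorem in Hilbert space, and it also underlies the limit theorem for degenerate $U$-statistics \cite[Sec.~5.5.2]{Se}. The fact that the covariance of a centred array is a multiple of the centering projection is standard in linear models; Zhang \cite{Zh} recently used it to compare $U$-centering with population centering for two variables. For Theorem~\ref{thm:main}.b) we claim no novelty, since the idea of obtaining divergence directly from the characteristic functions is in \cite{Bo}.

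\section{An example}\label{sec:example}

Let $d_i=1$ and $\rho_i(\dd t)=|t|^{-1}\ee^{-|t|}\,\dd t$, so that $\psi_i(x)=\log(1+x^2)$. Take independent $Y_i\ge0$ with $\Pp(Y_i>y)=1/(y\log^2y)$ for $y\ge\ee$, and put $X_i:=(\ee^{Y_i}-1)^{1/2}$. Then $\psi_i(X_i)=Y_i$ is integrable, but $\E Y_i^{1+\epsilon}=\infty$ for every $\epsilon>0$. The logarithmic moment condition of \cite[Thm.~4.5]{BKS} fails, and so does the second moment condition of \cite{Bo}. Theorems~\ref{thm:main}.a) and~\ref{thm:total}.a) apply.

\setcounter{section}{18}
\renewcommand{\thesection}{\Alph{section}}
\section{Supplement: Auxiliary results}

Nothing in this section is used in the proofs above.

\subsection{Necessity of the moment condition}

\begin{proposition}
Let $X_1,\dots,X_n$ be independent and non-degenerate, and assume that $\E\psi_i(X_i)=\infty$ for some $i$. Then $N\cdot\MN_\rho^2\to\infty$ in probability.
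\end{proposition}

\begin{proof}
Each $\sigma_l^2$ is continuous and not identically zero, so $b_l>0$ for all $l$. If $b_i$ were finite, then $\E\psi_i(X_i-y)<\infty$ for some $y$, and $\psi_i(X_i)\le2\psi_i(X_i-y)+2\psi_i(y)$ would be integrable. Hence $b=\infty$.

Let $\rho'$ be the restriction of $\rho$ to a set of finite measure. Then $b':=\int\sigma^2\,\dd\rho'$ is finite, and it can be made arbitrarily large. The proof of Theorem~\ref{thm:main}.a) uses only that the measure is $\sigma$-finite and integrates $\sigma^2$, so it applies to $\rho'$. The variable $\|\G^m\|_{\rho'}^2$ is a positive semidefinite quadratic form in $\xi_1,\dots,\xi_m$. Its eigenvalues $\lambda_k$ satisfy $\sum_k\lambda_k=\sum_{k\le m}\|c_k\|_{\rho'}^2$, which tends to $b'$ as $m\to\infty$, and
\[
 \E\exp\big(-\|\G^m\|_{\rho'}^2\big)=\prod_k(1+2\lambda_k)^{-1/2}\le\Big(1+2\sum_k\lambda_k\Big)^{-1/2}.
\]
Letting $m\to\infty$ and using $\MN_\rho\ge\|Z_N\|_{\rho'}$, we find
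\[
 \limsup_{N\to\infty}\E\exp\big(-N\cdot\MN_\rho^2\big)\le\E\exp\big(-\|\G\|_{\rho'}^2\big)\le(1+2b')^{-1/2}.
\]
Now let $b'\to\infty$.
\end{proof}

\subsection{The law of the limit}\label{sec:law}

Let $b<\infty$, and let $\G$ be any process with the properties listed in Theorem~\ref{thm:main}.a). By Tonelli's theorem,
\[
 \E\|\G\|_\rho^{2p}=\int\E\prod_{l=1}^p|\G(t^{(l)})|^2\,\rho(\dd t^{(1)})\cdots\rho(\dd t^{(p)}),\qquad p=1,2,\dots,
\]
depends only on the finite-dimensional distributions. Minkowski's inequality, applied to the squares of the real and imaginary parts, gives $\E|\G(t)|^{2p}\le(2p-1)!!\,\sigma^{2p}(t)$. By H\"older's inequality, $\E\|\G\|_\rho^{2p}\le(2p-1)!!\,b^p\le p!\,(2b)^p$. Thus $\|\G\|_\rho^2$ has a finite exponential moment, and its moments determine its law. In particular, our limit is the one in \cite{BKS}.

\subsection{The representation by distance matrices}

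For completeness we derive the formula \cite[Thm.~4.1]{BKS} by which $\MN_\rho$ is computed in practice. Let $B_i:=(\psi_i(X_i^{(j)}-X_i^{(k)}))_{j,k}$. The functions $u_{ij}(t_i):=\ee^{\ii X_i^{(j)}\cdot t_i}-1$ lie in $L^2(\rho_i)$, and the symmetry of $\rho_i$ gives
\[
 \int u_{ij}\overline{u_{ik}}\,\dd\rho_i=\psi_i(X_i^{(j)})+\psi_i(X_i^{(k)})-(B_i)_{jk}.
\]
Since $C$ annihilates constant vectors, the vector $V_i$ from Lemma~\ref{lem:center} equals $Cu_i$, and $\int V_iV_i^*\,\dd\rho_i=-CB_iC=:A_i$. By Fubini's theorem,
\[
 \MN_\rho^2=\frac1{N^2}\sum_{j,k=1}^N\prod_{i=1}^n(A_i)_{jk},
 \qquad
 \MNo_\rho^2=\frac1{N^2}\sum_{j,k=1}^N\prod_{i=1}^n\big(1+(A_i)_{jk}\big)-1 .
\]
The second formula follows from the first by summing over subfamilies, because the entries of each $A_i$ add up to zero.

\end{document}
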